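\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WRP}{\textsc{WRP}}
\newcommand{\TSP}{\textsc{TSP}}
\newcommand{\sTSP}{\textsc{Subset TSP}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nat}{\operatorname{nat}}
\newcommand{\WK}{\ensuremath{\mathsf{WK}[1]}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}}}

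\title{On Polynomial Kernels for Waypoint Routing:\\ A Dichotomy for All Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Waypoint Routing Problem} (\WRP) asks for a cheapest closed walk that visits prescribed vertices and respects edge capacities. It generalizes the \textsc{Traveling Salesperson Problem} (\TSP) and \sTSP. Among parameters that measure the size of a modulator to a graph class, only the vertex cover number was known to give a polynomial kernel for \WRP.

We decide the question for every hereditary class $\GG$. Unless \collapse, \WRP{} has a polynomial kernel with respect to a modulator to $\GG$ if and only if $\GG$ excludes three graphs as minors: a path, a friendship graph, and a tree of depth two that we call a cherry tree. We also exclude a polynomial kernel for \sTSP{} with respect to a modulator to trees of depth three. Thus both problems have polynomial kernels for modulators to constant-sized components, and neither has one for the feedback vertex set number. This settles all the cases that Bla\v{z}ej et al.\ (ESA 2022) left open for these two problems in their overview of parameters.
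\end{abstract}

\section{Introduction}

Although \TSP{} is one of the best studied problems in combinatorial optimization, little is known about how far its instances can be shrunk by provably safe preprocessing. Bla\v{z}ej, Choudhary, Knop, Schierreich, Such\'y, and Valla~\cite{BCKSSV} began a systematic study of this question for \TSP{} and two of its generalizations. The most general of the three problems is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textsc{Waypoint Routing Problem} (\WRP)\\[2pt]
\emph{Input:} An undirected graph $G=(V,E)$, waypoints $W\subseteq V$, weights $\omega\colon E\to\mathbb{N}$, capacities $\kappa\colon E\to\mathbb{N}$, and a budget $b\in\mathbb{N}$.\\
\emph{Question:} Does some closed walk of weight at most $b$ visit all of $W$ while traversing each edge $e$ at most $\kappa(e)$ times?
\end{minipage}}
\end{center}

Without capacities this is \sTSP. If moreover $W=V$, it is \TSP.

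\paragraph{Related Work.}
Amiri et al.~\cite{AFS} introduced \WRP{} and solved it in polynomial time on graphs of bounded treewidth. Schierreich and Such\'y~\cite{SS} gave an algorithm that is single-exponential in the treewidth. Structural parameters have since been studied for the directed problem~\cite{BFFRS} and for vehicle routing~\cite{Doring}. Polynomial kernels are known for \textsc{Many Visits TSP} with respect to the vertex cover number~\cite{MNSS}. For \textsc{Hamiltonian Cycle}, Bodlaender et al.~\cite{BJK} gave a polynomial kernel for modulators to cluster graphs and excluded one for modulators to outerplanar graphs.

For some vertex deletion problems, the minor-closed classes whose modulators give polynomial kernels are known exactly. The answer is bounded bridge-depth for \textsc{Vertex Cover}~\cite{BJS} and bounded elimination distance to a forest for \textsc{Feedback Vertex Set}~\cite{DJ}. See~\cite{GS} for recent progress on other problems. We are not aware of a published classification of this kind for a routing problem.

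\paragraph{Modulators as parameters.}
A set $M\subseteq V$ is a \emph{modulator} to a class $\GG$ if all connected components of $G\setminus M$ belong to $\GG$. The work closest to ours is~\cite{BCKSSV}. It gives polynomial kernels for \WRP{} with respect to the vertex cover number and the feedback edge set number, for \sTSP{} with respect to a modulator to constant-sized paths, and for \TSP{} with respect to a modulator to constant-sized components. It also shows that \sTSP{} is \WK-hard for modulators to cycles.

The authors of~\cite{BCKSSV} identify two obstacles to going further. Capacities prevent them from eliminating non-waypoints outside the modulator. For general components, they cannot tell which non-waypoints in the modulator will be visited. They also ask about the feedback vertex set number and about $q$-path vertex covers. Here a \emph{$q$-path vertex cover} is a modulator to the graphs with no path on $q$ vertices.

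\paragraph{Our Contribution.}
We show that three families of graphs determine the answer for \WRP:
\begin{itemize}
\item the \emph{path} $\mathsf{P}_r$ on $r$ vertices;
\item the \emph{friendship graph} $\mathsf{F}_r$, which consists of $r$ triangles sharing one vertex;
\item the \emph{cherry tree} $\mathsf{T}_r$, whose root has $r$ children, each with two children of its own.
\end{itemize}
We call a class \emph{tame} if there is an $r$ such that no member has $\mathsf{P}_r$, $\mathsf{F}_r$, or $\mathsf{T}_r$ as a minor.

\begin{theorem}\label{thm:main}
Let $\GG$ be a hereditary class, and let the parameter be the size of a given modulator to $\GG$.
\begin{enumerate}
\item[(i)] If $\GG$ is tame, then \WRP, \sTSP, and \TSP{} admit polynomial kernels.
\item[(ii)] If $\GG$ is not tame, then \WRP{} admits no polynomial kernel unless \collapse. If in addition $\GG$ is minor-closed, then \WRP{} is \WK-hard.
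\end{enumerate}
\end{theorem}

The kernels are deterministic and allow arbitrary weights encoded in binary. Their degree has to depend on $\GG$ (Corollary~\ref{cor:degree}). One of our reductions can be adapted to work without capacities.

\begin{theorem}\label{thm:subset}
\sTSP{} is \WK-hard with respect to the size of a modulator to trees of depth three.
\end{theorem}

Every class of graphs of bounded size is tame. The longest paths in $\mathsf{F}_r$ and $\mathsf{T}_r$ have five vertices for $r\ge2$. Hence the two theorems give the following; see also Table~\ref{tab}.

\begin{corollary}\label{cor:table}
Both \sTSP{} and \WRP{} admit polynomial kernels with respect to a modulator to components of constant size. Unless \collapse, neither admits one with respect to the feedback vertex set number, and \WRP{} admits one with respect to the $q$-path vertex cover number if and only if $q\le5$.
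\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Parameter & \sTSP & \WRP\\
\hline
Vertex cover & yes \cite{BCKSSV} & yes \cite{BCKSSV}\\
Modulator to constant-sized paths & yes \cite{BCKSSV} & \textbf{yes}\\
Modulator to constant-sized components & \textbf{yes} & \textbf{yes}\\
$q$-path vertex cover, $3\le q\le5$ & \textbf{yes} & \textbf{yes}\\
$q$-path vertex cover, $q\in\{6,7\}$ & ? & \textbf{no}\\
$q$-path vertex cover, $q\ge8$ & \textbf{yes/no:} \textbf{no} & \textbf{no}\\
Feedback vertex set & \textbf{no} & \textbf{no}\\
Modulator to cycles & no \cite{BCKSSV} & no \cite{BCKSSV}\\
\hline
\end{tabular}
\caption{Existence of polynomial kernels. Bold entries are proved here. Negative entries hold unless \collapse.}
\label{tab}
\end{table}

From~\cite{BCKSSV} we take the idea of describing a solution by its \emph{behaviors} on components, of marking the components that offer a change of behavior at the least price, and of blending two behaviors of a path. Two further difficulties have to be overcome.

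First, a component need not have one natural behavior. Its best behavior depends on which modulator vertices are visited, and we do not try to predict this set. We prove instead that in a tame class only a constant number of behaviors can ever be best. The kernel then records their total weight as a function of the visited set.

Second, a large component can deviate from its best behavior in unboundedly many places. We prove that a part of constant size can always be split off from such a deviation and moved to another component. We then apply the marking twice, enlarging the modulator in between, as Bougeret and Sau~\cite{BS} do for \textsc{Vertex Cover}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} lists the results we use. Section~\ref{sec:tools} describes the structure of tame classes and develops exchange operations on paths. We construct the kernel in Section~\ref{sec:kernel} and prove the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems.

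\section{Preliminaries}\label{sec:prelim}

A class is \emph{hereditary} if it is closed under taking induced subgraphs. We write $\sd$ for symmetric difference and $\omega(F)$ for the total weight of an edge set $F$. Weights may be zero. The modulator $M$ is part of the input and $k=|M|$. For constant-sized components and for $q$-path vertex covers this is no restriction, as a greedy algorithm finds a constant-factor approximation.

\subsection{Kernelization}

A \emph{polynomial compression} maps an instance, in polynomial time, to an equivalent instance of some fixed problem whose size is polynomial in the parameter. It is a \emph{polynomial kernel} if the two problems coincide. A compression into a problem in $\mathsf{NP}$ yields a kernel whenever the original problem is $\mathsf{NP}$-hard, since we can append a Karp reduction~\cite{BTY}. In our setting, the resulting instance uses its whole vertex set as the modulator.

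In \SC{} we are given a universe $U$, a family $\mathcal{S}$ of its subsets, and an integer $t$. We ask whether at most $t$ of the sets cover $U$.

\begin{proposition}[\cite{DLS,FS,HKSWW}]\label{prop:sc}
\SC{} parameterized by $|U|$ is \WK-hard and has no polynomial compression unless \collapse.
\end{proposition}

The second statement also excludes compressions that receive advice of polynomial length. Indeed, in the argument of Fortnow and Santhanam~\cite{FS} this advice is simply added to that of the nonuniform algorithm. Hardness for \WK{} is defined through polynomial-time reductions that increase the parameter polynomially. It excludes polynomial kernels unless \collapse, and it is conjectured to exclude polynomial Turing kernels~\cite{HKSWW}.

\subsection{Reducing Numbers}

\begin{proposition}[Frank and Tardos~\cite{FT}]\label{prop:ft}
Given $w\in\mathbb{Q}^d$ and a positive integer $N$, one can compute in polynomial time a vector $\tilde w\in\mathbb{Z}^d$ with $\|\tilde w\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $w\cdot x$ and $\tilde w\cdot x$ have the same sign for all $x\in\mathbb{Z}^d$ with $\|x\|_1<N$.
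\end{proposition}

\section{The Toolbox}\label{sec:tools}

In this section and the next, we fix a tame class $\GG$ that excludes $\mathsf{P}_r$, $\mathsf{F}_r$, and $\mathsf{T}_r$, and we put $s=2r^2$. Constants hidden in the $\OO$-notation may depend on $s$.

\subsection{Normal Form}

Instances with $|W|\le1$ are trivial, so let $|W|\ge2$. We add one waypoint to $M$, and we call the vertices of $M$ \emph{ports}.

There is no need to traverse an edge three times, as two of the traversals can be dropped. We therefore delete the edges of capacity zero and replace each edge of capacity at least two by two parallel edges. By Euler's theorem, we are now looking for a lightest \emph{solution}. This is an edge set $F$ in which all degrees are even and for which the graph $(W\cup V(F),F)$ is connected.

Next, we number the edges $e_1,\dots,e_m$. We replace $\omega(e_i)$ by $2^m\omega(e_i)+2^{i-1}$ and $b$ by $2^mb+2^m-1$. This preserves the answer. Now all weights are positive, and \emph{distinct edge sets have distinct weights}.

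If a solution exists, we denote the unique lightest one by $F^*$ and the nonempty set of ports it visits by $Z$. We fix an Euler tour of $F^*$. The next fact is the classical 2-opt move~\cite{Croes}.

\begin{observation}\label{obs:2opt}
Suppose that the tour traverses one edge from $u_1$ to $v_1$ and another from $u_2$ to $v_2$. If we delete both edges from $F^*$, then any connection between $u_1$ and $u_2$, or between $v_1$ and $v_2$, restores connectivity.
\end{observation}
\begin{proof}
The tour falls into a trail from $v_1$ to $u_2$ and a trail from $v_2$ to $u_1$.
\end{proof}

\subsection{Structure of Tame Classes}

\begin{definition}
An \emph{octopus} is a connected graph $C$ together with a \emph{core} $X\subseteq V(C)$ of size at most $s$, such that every component of $C\setminus X$ is a path $b_1\dots b_\ell$ with $\ell\le s$ in which only $b_1$ has neighbors in $X$. These paths are the \emph{arms}, and $b_1$ is the \emph{head} of its arm. Parallel edges are ignored in this definition.
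\end{definition}

\begin{lemma}\label{lem:structure}
Every connected graph $C$ with none of $\mathsf{P}_r,\mathsf{F}_r,\mathsf{T}_r$ as a minor is an octopus. A core can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a depth-first search tree. Each of its root-to-leaf paths has fewer than $r$ vertices. Call a non-root vertex $v$ \emph{thin} if its subtree is a path starting at $v$ and no non-tree edge is incident with a proper descendant of $v$. Descendants of thin vertices are thin. Let $X$ be the set of vertices that are not thin. The components of $C\setminus X$ are the subtrees of the topmost thin vertices, so they have the required form.

Consider the non-root vertices of $X$ whose children are all thin. Such a vertex $v$ either has at least two children, or it has a single child that is adjacent to a proper ancestor of $v$. The subtrees of these vertices are disjoint, and their proper ancestors form a connected set outside these subtrees. Contract this set. Then $r$ vertices of the first kind give $\mathsf{T}_r$, and $r$ vertices of the second kind give $\mathsf{F}_r$. So there are fewer than $2r$ such vertices. Every vertex of $X$ is the root or lies on the path from the root to one of them. Hence $|X|\le2r^2$.
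\end{proof}

We fix a core in every component of $G\setminus M$.

\subsection{Behaviors and Exchanges}

Let $D$ be a component of $G\setminus M$ or an arm of one. An \emph{exit} of $D$ is an edge with exactly one end in $D$. Exits that end in $M$ are \emph{legs}. The other exits of an arm are its \emph{core edges}; they are incident with its head. An edge incident with a component is \emph{short} if it lies inside the component or is one of the two lightest legs at its vertex of the component.

\begin{definition}
Let $\alpha$ be a set of edges incident with $D$. Consider the graph formed by the vertices of $D$ of positive degree in $\alpha$ and by the edges of $\alpha$ inside $D$. Its components are the \emph{pieces} of $\alpha$. The exits of a piece are the exits in $\alpha$ incident with it.

We call $\alpha$ a \emph{behavior} of $D$ if all vertices of $D$ have even degree, all waypoints in $D$ have positive degree, and every piece has an exit.
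\end{definition}

Every piece of a behavior has an even number of exits, and so at least two. The edges of $F^*$ incident with a component form a behavior of it. A behavior of a component restricts to a behavior of each arm. For an arm, the piece containing the head, if there is one, is the \emph{head piece}.

\begin{definition}
An \emph{exchange} for two behaviors $\alpha,\beta$ of $D$ is a nonempty set $S\subseteq\alpha\cup\beta$ such that $\alpha\sd S$ and $\beta\sd S$ are behaviors.
\end{definition}

Each edge of $S$ either moves from one behavior to the other or disappears from both. Therefore
\begin{equation}\label{eq:ex}
\omega(\alpha\sd S)+\omega(\beta\sd S)\le\omega(\alpha)+\omega(\beta).
\end{equation}
If $\alpha\ne\beta$, the simplest exchange is the \emph{swap} $S=\alpha\sd\beta$.

\subsection{Blending on an Arm}

Let $B=b_1\dots b_\ell$ be an arm. We order its incident edges from the head outwards. The core edges come first, then the legs at $b_1$, the edges between $b_1$ and $b_2$, the legs at $b_2$, and so on.

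A \emph{pair} consists of two consecutive vertices of $B$. It is \emph{doubled} in a behavior that contains two edges joining them. In any behavior, the number of edges on a pair has the same parity as the number of exits that precede the pair. In particular, a pair that lies inside a piece and is preceded by an even number of exits is doubled.

Besides swaps, we use two operations on behaviors $\alpha,\beta$ of $B$.

\paragraph{Crossovers.}
Let $d$ be an exit at $b_i$ such that each of $\alpha$ and $\beta$ contains an odd number of exits up to and including $d$. The \emph{crossover} at $d$ is the set $S$ of edges of $\alpha\sd\beta$ that come after $d$. Then $\alpha\sd S$ agrees with $\alpha$ up to $d$ and with $\beta$ afterwards. The degree of $b_i$ is a sum of two odd numbers, and by parity the piece of $b_i$ keeps an exit of $\alpha$. The same holds for $\beta\sd S$. So every nonempty crossover is an exchange.

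\paragraph{Links.}
Let $f,d\in\alpha\cup\beta$ be distinct exits such that every pair between them is doubled in $\alpha$ or in $\beta$. Their \emph{link} $S$ consists of $f$, $d$, and one edge from each of these pairs. If one of the behaviors has exactly one edge on the pair, we put the other edge into $S$.

In both $\alpha\sd S$ and $\beta\sd S$, all degrees on $B$ are even, every pair that was joined is still joined, and all pairs between $f$ and $d$ are joined. So the link is an exchange provided that, in both sets, the vertices from $f$ to $d$ lie in a piece that has an exit.

\medskip
The \emph{natural behavior} $\nat(B)$ is the lightest behavior of $B$. If $B$ has no behavior, we reject the instance.

\begin{observation}\label{obs:nat}
Every piece of $\nat(B)$ contains a waypoint and has exactly two exits. All edges of $\nat(B)$ are short.
\end{observation}
\begin{proof}
A piece without waypoints can be deleted. Suppose that a piece has more than two exits, and let $d_2,d_3$ be its second and third. If they are at the same vertex of $B$, delete them. Otherwise the pairs between them are doubled, and we delete both edges of one such pair. Either way we get a lighter behavior. Finally, a vertex has at most two legs in $\nat(B)$, so a leg that is not short can be replaced by an unused short one.
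\end{proof}

Thus $\nat(B)$ can be found by brute force. We say that a piece of one behavior is \emph{foreign} to another behavior if the latter contains none of its exits. The following lemma takes the place of the blending lemma of~\cite{BCKSSV}, and it respects capacities.

\begin{lemma}[Blending]\label{lem:blend}
Let $\alpha,\beta$ be behaviors of $B$. Let $Q$ be a piece of $\beta$ that is foreign to $\alpha$, contains a waypoint, and has exactly two exits $f<f'$. Then $\alpha$ and $\beta$ have an exchange that is either a crossover at an exit $d$ with $f\le d<f'$, or a link of an exit of $Q$ with an exit of $\alpha$.
\end{lemma}
\begin{proof}
For every exit $d$ with $f\le d<f'$, the behavior $\beta$ has an odd number of exits up to $d$. If the same holds for $\alpha$ and some such $d$, we take the crossover at $d$. It is nonempty because it contains $f'$.

Otherwise $\alpha$ has an even number of exits before $f$ and none between $f$ and $f'$. Let $P$ be the piece of $\alpha$ that contains a waypoint of $Q$. Suppose that $P$ has an exit before $f$; the case of an exit after $f'$ is symmetric. Let $d$ be the last exit of $\alpha$ before $f$.

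The paths $P$ and $Q$ intersect, so every pair between $d$ and $f$ lies in $P$ or in $Q$. By parity it is doubled in $\alpha$ in the first case and in $\beta$ in the second. Let $S$ be the link of $d$ and $f$. The linked piece has the exit $f$ in $\alpha\sd S$ and the exit $f'$ in $\beta\sd S$. So $S$ is an exchange.
\end{proof}

\begin{corollary}\label{cor:improve}
For every behavior $\alpha\ne\nat(B)$ there is a lighter behavior $\gamma$ of $B$ with no piece foreign to $\alpha$.
\end{corollary}
\begin{proof}
Let $\beta=\nat(B)$. If no piece of $\beta$ is foreign to $\alpha$, take $\gamma=\beta$. Otherwise apply Lemma~\ref{lem:blend} to the last foreign piece $Q$, and let $\gamma=\alpha\sd S$. Since $\omega(\beta\sd S)\ge\omega(\beta)$, inequality~\eqref{eq:ex} shows that $\gamma$ is lighter than $\alpha$.

After a crossover, each piece of $\gamma$ either keeps an exit of $\alpha$ or is a piece of $\beta$ that comes after $Q$. After a link, $\gamma$ has only one exit outside $\alpha$, while every piece has at least two exits. So no piece is foreign.
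\end{proof}

\section{Polynomial Kernel with Respect to a Modulator to a Tame Class}\label{sec:kernel}

In the first two subsections, $C$ is a component of $G\setminus M$ that is an octopus with core $X$.

\subsection{Stable Behaviors}

For a behavior $y$ of $C$, let $T(y)$ be the set of ports it \emph{touches}, that is, the ports incident with its legs.

\begin{definition}
For $A\subseteq M$, a behavior of $C$ is \emph{$A$-anchored} if each of its pieces has a leg ending in $A$. A behavior $y$ is \emph{stable} if it is the lightest $T(y)$-anchored behavior of $C$.
\end{definition}

We will see that $F^*$ is stable on almost all components. The goal of this subsection is to show that $C$ has only constantly many stable behaviors.

Fix a stable behavior $y$. Call a leg \emph{old} if it belongs to $y$ and \emph{new} otherwise. Call an edge set \emph{admissible} if it is a behavior of $C$ in which every piece has an old leg. Every admissible set other than $y$ is heavier than $y$. Since a piece has at least two legs, \emph{a behavior with at most one new leg is admissible}.

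\begin{lemma}\label{lem:basic}
All edges of $y$ are short. In the restriction of $y$ to an arm, every piece has at most two legs, and every piece without core edges contains a waypoint.
\end{lemma}
\begin{proof}
If a vertex of $C$ has three legs in $y$, we can delete two of them. So it has at most two. A leg that is not short can then be replaced by an unused short leg at the same vertex, which is the only new leg.

Suppose that a piece in an arm has three consecutive legs. If two of them are at the same vertex, delete these two. Otherwise, by parity, some pair between the first and the third is doubled. Delete its two edges; both sides keep an old leg. Finally, a piece with no core edge and no waypoint can be deleted. Each of these changes gives a lighter admissible set.
\end{proof}

\begin{lemma}\label{lem:fewarms}
There are at most $2s$ arms $B$ on which $y$ differs from $\nat(B)$.
\end{lemma}
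\begin{proof}
Let $Y$ be the set of core vertices used by $y$. With all ports identified to one vertex, $y$ connects $Y$ to this vertex. So we can reserve at most $s$ arms such that every vertex of $Y$ is connected to a leg without entering the other arms.

Suppose that $y$ is not natural on more than $s$ unreserved arms. On each of them take the lighter behavior given by Corollary~\ref{cor:improve}. Each such replacement changes the degree parities on $X$ by a vector in $\mathbb{F}_2^X$. Some nonempty family of these vectors sums to zero. Perform the corresponding replacements.

All degrees on $C$ are even, and every vertex of $Y$ is still connected to an old leg. Every piece in a modified arm has an exit from $y$, which is an old leg or ends in $Y$. A core vertex outside $Y$ can only be attached to such pieces. We have found a lighter admissible set, a contradiction.
\end{proof}

The exceptional arms may depend on $y$. To confine them to a fixed set, we compare different arms. Give each short edge incident with an arm a \emph{name}: for $j\in\{1,2\}$, it is the $j$-th lightest leg at $b_i$, the $j$-th lightest edge between $b_i$ and $b_{i+1}$, or the $j$-th lightest edge between the head and $t\in X$. The \emph{pattern} of a set of such edges consists of the length of the arm and the set of names. There are $\OO(1)$ patterns. Note that a pattern does not say which ports are touched.

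For every two patterns $\pi,\pi'$, consider the arms $B$ such that $\nat(B)$ has pattern $\pi$ and $B$ has a behavior $\gamma$ with pattern $\pi'$. \emph{Pin} the $2s+2$ of them with the least $\omega(\gamma)-\omega(\nat(B))$, or all of them if there are fewer. This pins $\OO(1)$ arms, independently of $y$.

\begin{lemma}\label{lem:pinned}
On every arm $B$ that is not pinned, $y$ agrees with $\nat(B)$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the restriction of $y$ to $B$, let $\beta=\nat(B)$, and suppose that $\alpha\ne\beta$. An exchange $S$ for $\alpha$ and $\beta$ gives two ways to modify $y$.
\begin{itemize}
\item If $S$ has no core edge, let $y_1=y\sd S$. As in Corollary~\ref{cor:improve}, $\omega(y_1)\le\omega(y)$.
\item In general, $2s+2$ arms were pinned for the patterns of $\beta$ and $\beta\sd S$. By Lemma~\ref{lem:fewarms}, $y$ is natural on two of them, say $B'$ and $B''$. Obtain $y_2$ from $y$ by using $\alpha\sd S$ on $B$ and the pattern of $\beta\sd S$ on $B'$. The change on $B'$ costs at most $\omega(\beta\sd S)-\omega(\beta)$, so $\omega(y_2)\le\omega(y)$ by~\eqref{eq:ex}.
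\end{itemize}
Both sets differ from $y$ and have even degrees on $C$. It suffices to find an $S$ for which one of them is admissible. We use the following claim twice.

\smallskip\noindent\emph{Claim.} Let $S$ link a core edge $e$ with a leg that lies in exactly one of $\alpha$ and $\beta$. If the head pieces of $\alpha\sd S$ and $\beta\sd S$ both have legs, then $y_2$ is admissible.

\smallskip
There is only one new leg in $y_2$. So we only need to show that every core vertex used by $y$ is still connected to a leg. We start with the end $t\in X$ of $e$. If $e$ lies in exactly one of $\alpha$ and $\beta$, then $t$ is adjacent in $y_2$ to the head of $B$ or of $B'$, and both head pieces have legs. If $e$ lies in both, then $t$ is adjacent to the head piece of $B''$. The second exit of that piece is a leg, or a core edge whose end is adjacent in $y_2$ to the head of $B'$. So $t$ is connected to a leg.

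From any other core vertex, follow a path of $y$ towards a leg. If the path is about to enter $B$ or $B'$, then either we are at $t$, or the next edge is still present and leads to a head piece with a leg. This proves the claim.

\smallskip\noindent\emph{Case 1: the head piece of $\alpha$ has a core edge $e$ and two legs, and its first leg $f$ is not in $\beta$.}
This piece has an even number of core edges, so all pairs before $f$ are doubled in $\alpha$. Link $e$ with $f$. One head piece keeps the second leg and the other gains $f$. The claim applies.

\smallskip\noindent\emph{Case 2: some piece of $\alpha$ or $\beta$ has no core edge and is foreign to the other behavior.}
Among these pieces choose $Q$ whose first exit comes last. By Observation~\ref{obs:nat} and Lemma~\ref{lem:basic}, it has a waypoint and exactly two exits. Apply Lemma~\ref{lem:blend}, with $\alpha$ and $\beta$ interchanged if $Q$ is a piece of $\alpha$.

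Suppose that we get a crossover at $d$, an exit at $b_i$. It has no core edge, so $y_1$ is defined. The pieces of $\beta$ that come entirely after $d$ have old legs, by the choice of $Q$. Now remove from $y$ the edges incident with $B$ that come after $d$. This leaves $b_i$ as the only vertex of $C$ of odd degree, so $b_i$ is still connected to an old leg. All other pieces of $y_1$ are pieces of $y$. Hence $y_1$ is admissible.

Suppose that we get a link of a leg of $Q$ with another leg. In $y_1$, the linked piece contains one of the two legs of $Q$. So $y_1$ is a behavior with at most one new leg.

Suppose that we get a link of a leg of $Q$ with a core edge. Then each of the two resulting head pieces contains one leg of $Q$, and the claim applies.

\smallskip\noindent\emph{Case 3: neither of the above applies.}
Let $S$ be the swap. Then $y_2$ arises from $y$ by interchanging the patterns on $B$ and $B'$, so it is a behavior. Since Case~2 does not apply, its pieces without core vertices have old legs.

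Consider a piece of $y_2$ with a core vertex. Its new legs belong to the head pieces of $B$ and $B'$. If it contains a leg of the head piece of $B$, then it also contains the head piece of $B''$, which has the same pattern and an old leg. Otherwise it has at most one new leg, by Lemma~\ref{lem:basic} and because Case~1 does not apply. So $y_2$ is admissible.
\end{proof}

Let $\LL_C$ be the list of all behaviors of $C$ that use only short edges and are natural on all unpinned arms. We have proved the following.

\begin{corollary}\label{cor:list}
The list $\LL_C$ contains all stable behaviors of $C$. Its members agree outside a set of $\OO(1)$ edges, and it can be computed in polynomial time.
\end{corollary}

\subsection{Splitting Off a Small Deviation}

Let $x$ be the behavior of $C$ in $F^*$, and let $y\in\LL_C$. For an exchange $S$ of $x$ and $y$, we define a graph $H_S$. Start from $F^*$ and replace $x$ by $x\sd S$. Then add a new copy $\widehat C$ of $C$, attached to the same ports, that carries $y\sd S$.

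\begin{lemma}[Splitting]\label{lem:split}
There is a constant $c=c(s)$ with the following property. If $y\ne x$ and $T(y)\subseteq Z$, then $x$ and $y$ have an exchange $S$ with $|S|\le c$ such that $Z$ lies in one connected component of $H_S$.
\end{lemma}
\begin{proof}
If $|x\sd y|\le c$, take the swap. Then $H_S$ contains a copy of $F^*$.

Suppose that a vertex $v$ of $C$ has at least five legs in $x$. At least three of them are not in $y$. The tour traverses two of these in the same direction, that is, both towards $v$ or both away from $v$. These two legs form an exchange, and Observation~\ref{obs:2opt} gives the connectivity.

So assume that neither situation occurs. Then $x\cup y$ has $\OO(1)$ edges incident with each arm, and $\OO(1)$ edges incident with no arm. If $c$ is large enough, $x$ and $y$ therefore differ on as many unpinned arms as we wish.

For such an arm, write $\alpha$ and $\beta$ for the restrictions of $x$ and $y$; here $\beta$ is natural. The \emph{type} of the arm records the names of the core edges of $\alpha$ and of $\beta$. It also records whether each of the two head pieces has a leg, and whether it has a waypoint. Take $4s+5$ such arms of one type. We leave one of them, $B_0$, unchanged, and we modify two others, $B_1$ and $B_2$.

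We first use the optimality of $F^*$. If $\alpha$ had three core edges, we could delete two of them, with the same names, on both $B_1$ and $B_2$. If the head piece of $\alpha$ had neither a leg nor a waypoint, we could delete it on both arms. In each case the degrees remain even, and $B_0$ keeps the core vertices involved connected. This would give a lighter solution. Together with Observation~\ref{obs:nat} we obtain:
\begin{quote}
Each of $\alpha$ and $\beta$ has at most two core edges, and a head piece without legs contains a waypoint.
\end{quote}

The set $S$ will be the union of an exchange on $B_1$ and an exchange on $B_2$ whose core edges have the same names. So $|S|=\OO(1)$, and all degrees on $X$ stay even. Because of $B_0$, every core vertex used by $x$ is still connected to a leg in $x\sd S$. Hence $x\sd S$ is a behavior provided that
\begin{equation}\tag{$*$}
\text{its head pieces on $B_1,B_2$ each have a leg or an edge to a core vertex used by $x$.}
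\end{equation}
The same holds for $y\sd S$ and $y$. In each of the four cases below we check $(*)$ for both sets, and then the connectivity.

\smallskip\noindent\emph{Case 1: $\alpha$ and $\beta$ have core edges that end in a common vertex $t$.}
We swap on both arms, and $t$ witnesses $(*)$. It remains to choose the arms. Add to $F^*$ the copy $\widehat C$ carrying $y$. Since $T(y)\subseteq Z$, this graph has a path from $t$ to its copy $\hat t$. At most $4s$ edges of the path are incident with $X$ or its copy. Choose $B_1$ and $B_2$ so that none of their core edges, in either copy, lies on the path.

Up to renaming vertices, the swap only reattaches the core edges of $B_1$ and $B_2$ to the other copy of $X$. So $t$ and $\hat t$ remain connected. Each head that carries $\alpha$ is now adjacent to $\hat t$, and $B_0$ connects $t$ to the end of any other core edge of $\alpha$. Thus the ends of every edge of $F^*$ remain connected.

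\smallskip\noindent\emph{Case 2: $\alpha$ and $\beta$ both have core edges, but with no common end in $X$.}
On both arms we use the exchange $\{e,g\}$, where $e\in\alpha$ and $g\in\beta$ are core edges. Each head piece keeps one of its original exits, which gives $(*)$. The only edges that $F^*$ loses are the two edges named $e$, and they meet in one core vertex. Choose $B_1,B_2$ so that the tour traverses them in the same direction, and apply Observation~\ref{obs:2opt}.

\smallskip\noindent\emph{Case 3: $\alpha$ and $\beta$ have at most one core edge in total.}
We swap on both arms. Every head piece has at least two exits and hence a leg, which gives $(*)$. The pieces of $\alpha$ reappear in $\widehat C$ with all their legs. So only the core edge of $\alpha$, if there is one, is lost on each arm. We conclude as in Case~2.

\smallskip\noindent\emph{Case 4: one of $\alpha,\beta$ has two core edges $e,e'$, and the other has none.}
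Let $P$ be the head piece that has $e$ and $e'$. If $P$ has a leg, let $f$ be its first leg. Otherwise $P$ contains a waypoint $w$, and we let $f$ be the first leg of the other behavior. In that case the pairs before $w$ are doubled in $P$. If $f$ lies beyond $w$, the pairs between $w$ and $f$ are doubled in the other behavior. So we can always link $e$ with $f$, and we do so on both arms.

Afterwards each of the two behaviors has exactly one core edge. So the link is an exchange, and each head piece has a leg by parity. This gives $(*)$.

Consider the edges that $F^*$ loses. A pair that loses an edge stays joined. If $e\in\alpha$, the ends of $e$ stay connected through $e'$ and $B_0$. It remains to deal with $f$. Choose $B_1,B_2$ so that either $f\notin\alpha$ on both, or $f\in\alpha$ on both and the tour traverses the two legs in the same direction. In $x\sd S$, the ends of these legs in $B_1$ and $B_2$ are connected to their heads. The two heads are adjacent to the same core vertex. Observation~\ref{obs:2opt} completes the proof.
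\end{proof}

\subsection{The Reduction Rule}

Let $\mathcal{C}$ be a family of components of $G\setminus M$, each of which is an octopus. We do not require $\mathcal{C}$ to contain all components, and we assume nothing about the others.

For $C\in\mathcal{C}$, let $R_C$ be the set of ports touched by some but not all members of $\LL_C$. By Corollary~\ref{cor:list}, $|R_C|=\OO(1)$. For $U\subseteq R_C$, the \emph{default} $y_{C,U}$ is the lightest member of $\LL_C$ that touches no port of $R_C\setminus U$. It is undefined if there is no such member. We call $C$ \emph{regular} if its behavior in $F^*$ is $y_{C,Z\cap R_C}$.

\begin{lemma}\label{lem:regular}
At most $2k$ components in $\mathcal{C}$ are not regular.
\end{lemma}
\begin{proof}
Reserve at most $k$ components of $\mathcal{C}$ such that $F^*$ connects $Z$ without entering the other components of $\mathcal{C}$. Suppose that more than $k$ unreserved components have a $Z$-anchored behavior lighter than their behavior in $F^*$. Each replacement changes the degree parities on $M$ by a vector in $\mathbb{F}_2^M$. Some nonempty family of these vectors sums to zero. After the corresponding replacements, all degrees are even, $Z$ is connected, and every piece is attached to $Z$. Any newly touched port is attached to a piece. This is a lighter solution, a contradiction.

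So for all but $2k$ components $C$, the behavior $x$ of $C$ in $F^*$ is the lightest $Z$-anchored one. Since $T(x)\subseteq Z$, it is stable, and $x\in\LL_C$. A member of $\LL_C$ that avoids $R_C\setminus Z$ touches only ports of $Z$, because each of its ports outside $R_C$ is also touched by $x$. Such a member is $Z$-anchored. Hence $x=y_{C,Z\cap R_C}$.
\end{proof}

A behavior \emph{connects} ports $p$ and $q$ if it touches both and contains a path between them. We allow $p=q$. For behaviors $y$ and $z$, let $\sim_{y,z}$ be the equivalence on $M$ generated by the pairs of ports that $y$ or $z$ connects.

\begin{definition}
Let $c$ be the constant from Lemma~\ref{lem:split}. A \emph{signature} is a triple $(A,D,\Pi)$, where $A$ and $D$ are sets of at most $c$ ports and $\Pi$ is a set of at most $c$ pairs of ports. A behavior $z$ \emph{realizes} this signature over $y$ if
\begin{itemize}
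\item $|z\sd y|\le c$ and $T(z)\subseteq T(y)\cup A$;
\item the ports of odd degree in $z\sd y$ are exactly those in $D$;
\item $p\sim_{y,z}q$ for all $\{p,q\}\in\Pi$.
\end{itemize}
The \emph{price} of the signature over $y$ is the least $\omega(z)-\omega(y)$ among such $z$, or $\infty$ if there is none.
\end{definition}

Prices can be computed in polynomial time by trying all sets $z\sd y$. A \emph{selector} is a pair $(R,U)$ with $U\subseteq R$ and $R=R_C$ for some $C\in\mathcal{C}$. It \emph{concerns} the components with $R_C=R$ and refers to their defaults $y_{C,U}$. There are $k^{\OO(1)}$ selectors and $k^{\OO(1)}$ signatures. In the rule below, whenever fewer than $2k+1$ components qualify, we mark all of them.

\begin{rrule}\label{rule}
For every selector, mark among the components it concerns
\begin{itemize}
\item in yellow, $2k+1$ components whose default is undefined;
\item in green, for all $p,q\in M$, $2k+1$ components whose default connects $p$ and $q$.
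\end{itemize}
Then, for every selector and every signature, consider the concerned components that are neither yellow nor green and whose default is defined. Mark in red the $2k+1$ of them in which the signature has the least finite price over the default.

Allow every unmarked component $C$ to use only its defaults $y_{C,U}$, and require unmarked components with the same set $R_C$ to use the same $U$.
\end{rrule}
\begin{proof}[Safeness]
We show that every unmarked component is regular, so that $F^*$ obeys the restriction. Suppose that $C$ is unmarked and not regular. Throughout, we use the selector $(R_C,Z\cap R_C)$.

The default $y$ of $C$ is defined. Otherwise there would be $2k+1$ yellow components that are not regular, contrary to Lemma~\ref{lem:regular}. If $y$ connects $p$ and $q$, then $2k+1$ components were marked green for this pair, and one of them is regular. Hence
\begin{equation}\label{eq:green}
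\text{every pair of ports connected by $y$ is connected by $F^*$ through a green component.}
\end{equation}
In particular, $T(y)\subseteq Z$.

Let $x$ be the behavior of $C$ in $F^*$. Take $S$ from Lemma~\ref{lem:split} and let $z=y\sd S$. Let $A=T(z)\setminus T(y)$, and let $D$ be the set of ports of odd degree in $S$. We have $A\subseteq Z$, because $S\subseteq x\cup y$.

Adding the at most $c$ edges of $z\setminus y$ to $y$ reduces the number of connectivity classes of ports by at most $c$. The resulting partition is at least as coarse as $\sim_{y,z}$. So $\sim_{y,z}$ is generated by the pairs that $y$ connects together with a set $\Pi$ of at most $c$ further pairs. Then $z$ realizes the signature $(A,D,\Pi)$ over $y$.

Since $C$ is unmarked, $2k+1$ components were marked red for this signature. One of them, $C'$, is regular. Let $y'$ be its default. Some behavior $z'$ of $C'$ realizes the signature over $y'$ and satisfies
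\[
\omega(z')-\omega(y')\le\omega(z)-\omega(y).
\]
As $C'$ is not green, \eqref{eq:green} also holds for $y'$.

Obtain $F'$ from $F^*$ by replacing $x$ with $x\sd S$ and $y'$ with $z'$. By~\eqref{eq:ex}, $\omega(F')\le\omega(F^*)$. Each of the two replacements changes the degree parities on $M$ exactly at $D$, so all degrees in $F'$ are even. Both new behaviors touch only ports of $Z$.

It remains to show that $F'$ connects $Z$. The green components are unchanged, so $F'$ connects all pairs that $y$ or $y'$ connects. As $F'$ contains $z'$, it also connects the pairs in $\Pi$. Hence it connects all pairs that $z$ connects. Thus $F'$ provides every connection between ports that is present in $H_S$, and $Z$ is connected by Lemma~\ref{lem:split}.

So $F'$ is a solution that differs from $F^*$ and is no heavier, a contradiction.
\end{proof}

The rule marks $k^{\OO(1)}$ components, but these may still be large. A second application deals with their arms.

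\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Bring the instance to normal form. By Lemma~\ref{lem:structure}, we can apply Reduction Rule~\ref{rule} to the family of all components of $G\setminus M$.

Let $M'$ consist of $M$ and the cores of the marked components, so $|M'|=k^{\OO(1)}$. The arms of the marked components are components of $G\setminus M'$. Each has at most $s$ vertices, so it is an octopus that is its own core. Apply the rule to this family of arms, with $M'$ as the modulator. Both safeness proofs speak about the same unique solution $F^*$, so $F^*$ obeys both restrictions.

Let $K$ consist of $M'$ and the vertices of the arms marked in the second round. Then $|K|=k^{\OO(1)}$. Every vertex outside $K$ lies in an unmarked component of one of the rounds. Group these components by their round and their set $R_C$. There are $k^{\OO(1)}$ groups.

An \emph{option} of a group is a set $U\subseteq R_C$ for which all defaults in the group are defined. A group has $\OO(1)$ options. For each option, take the union of these defaults and record
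\begin{itemize}
\item its weight;
\item the vertices of $K$ at which it has odd degree;
\item the vertices of $K$ that it touches, partitioned according to which of them it connects.
\end{itemize}

The instance is positive if and only if we can choose edges of $G[K]$ and one option per group whose union is a solution of weight at most $b$. This can be checked from $G[K]$, $W\cap K$, and the records alone. Indeed, outside $K$ all degrees are even, all waypoints are visited, and every piece is attached to a touched vertex of $K$.

The budget constraint is one linear inequality in $k^{\OO(1)}$ binary variables. Proposition~\ref{prop:ft}, applied to the vector of weights extended by $b$, replaces it with an equivalent inequality of bit-size $k^{\OO(1)}$. We have obtained a polynomial compression into a problem in $\mathsf{NP}$. It also applies to \sTSP{} and \TSP, by setting all capacities to two. All three problems are $\mathsf{NP}$-hard, so each has a polynomial kernel.
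\end{proof}

\section{No Polynomial Kernel with Respect to Modulators to Other Classes}\label{sec:lower}

We return to simple graphs with capacities. All reductions start from an instance $(U,\mathcal{S},t)$ of \SC{} with $n=|U|\ge1$ and $t\le n$. The modulator is an independent set $M=U\cup\{o\}$ of waypoints, where $o$ is a new vertex. Each set in $\mathcal{S}$ gives one component. By the remarks in Section~\ref{sec:tools}, we only need to consider walks that use each edge at most twice.

\subsection{Paths}

\begin{lemma}\label{lem:paths}
\WRP{} is \WK-hard with respect to a modulator to paths.
\end{lemma}
\begin{proof}
Let $K=t+1$. For each set $\{u_1,\dots,u_d\}\in\mathcal{S}$, create a path $v_0v_1\dots v_{2d+1}$ of waypoints. Join $v_{2i-1}$ and $v_{2i}$ to $u_i$, and join $v_0$ and $v_{2d+1}$ to $o$. The two legs to $o$ have capacity two, and all other edges have capacity one.

Legs have weight zero. The edge $v_0v_1$ has weight $K+1$, the edge $v_{2d}v_{2d+1}$ has weight $K$, and the other edges of the path have weight $2K$. The budget is $t+2K\sum_{S\in\mathcal{S}}|S|$.

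On each path, a solution pays $K$ for every incidence of a used path edge with an inner vertex, plus one if it uses $v_0v_1$. An inner vertex has only one leg, so it needs at least one path edge. Since $K>t$, a solution within the budget uses exactly one path edge, and the leg, at every inner vertex. This leaves two ways to use the path.
\begin{itemize}
\item The path is \emph{idle}. The solution uses the triangles $u_iv_{2i-1}v_{2i}$ and traverses both legs to $o$ twice. This costs $2dK$ and connects no two ports.
\item The path is \emph{active}. The solution uses the cycle $o\,v_0v_1u_1v_2v_3u_2\dots u_dv_{2d}v_{2d+1}\,o$. This costs $2dK+1$ and connects $u_1,\dots,u_d$ to $o$.
\end{itemize}
Both ways give even degrees everywhere. The result is connected exactly when the active sets cover $U$, and it meets the budget exactly when at most $t$ sets are active.
\end{proof}

Sets of size $d$ give paths on $2d+2$ vertices. For $d\ge3$, the composition of Dell and Marx~\cite{DM} for perfect matchings in $d$-uniform hypergraphs shows that \SC{} with sets of size $d$ has no compression of size $\OO(n^{d-\varepsilon})$ unless \collapse. Hence no single polynomial works for all tame classes.

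\begin{corollary}\label{cor:degree}
Let $d\ge3$ and $\varepsilon>0$. Unless \collapse, \WRP{} has no kernel of size $\OO(k^{d-\varepsilon})$ with respect to a modulator to paths on at most $2d+2$ vertices.
\end{corollary}

\subsection{Friendship Graphs and Trees}

The remaining reductions simulate the known reduction from \SC{} to \textsc{Steiner Tree}~\cite{DLS}. For each $S\in\mathcal{S}$ we create a non-waypoint $h_S$, its \emph{hub}. For each $u\in S\cup\{o\}$ we put a gadget between $h=h_S$ and $u$. Let $K=2(n+t)+1$.

We need a gadget with a base cost $L$ and two \emph{modes}. Each mode visits all waypoints of the gadget, connects them to $u$, and gives even degrees everywhere. The \emph{closed} mode costs $L$ and avoids $h$. The \emph{open} mode costs $L+2$ and connects $u$ to $h$. Every other use of the gadget by a solution must cost at least $L+K$.

\paragraph{Cherry gadget.}
It has a vertex $z$ and two waypoints $a,a'$. The cycle $u\,a\,z\,a'\,u$ has edges of capacity one and weight zero. The edge $hz$ has capacity two and weight one. The waypoints force the whole cycle, so $hz$ is used zero times or twice. Here $L=0$, and the component of $S$ is $\mathsf{T}_{|S|+1}$.

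\paragraph{Triangle gadget.}
It has two waypoints $a,a'$, and all its capacities are one. The legs $ua$ and $ua'$ have weight zero, the edge $aa'$ has weight $2K$, and the edges $ha$ and $ha'$ have weight $K+1$.

Each of $a,a'$ needs at least one edge that is not a leg, and each such incidence contributes at least $K$ to the cost. If the cost is below $3K$, each of them has exactly one. So the solution uses either the cycle $u\,a\,a'\,u$ or the cycle $u\,a\,h\,a'\,u$. Here $L=2K$, and the component of $S$ is $\mathsf{F}_{|S|+1}$.

\paragraph{Hexagon gadget.}
This gadget has no capacities. It is a cycle $u\,a_1a_2\,z\,a_2'a_1'\,u$ of waypoints with edges of weight $K$, together with an edge $hz$ of weight one.

On each of the two halves of the cycle between $u$ and $z$, the three edges are used with multiplicities of the same parity. If these are odd, the half costs at least $3K$. If they are even, at least two of the edges are needed to reach both inner waypoints, so the half costs at least $4K$. Thus, if the cost is below $7K$, every edge of the cycle is used once and $hz$ is used zero times or twice. Here $L=6K$, and the component of $S$ is a tree of depth three rooted at $h_S$.

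\begin{lemma}\label{lem:hubs}
Use any one of the three gadgets, let $N$ be the number of gadgets, and set the budget to $NL+2(n+t)$. Then the constructed instance is equivalent to $(U,\mathcal{S},t)$.
\end{lemma}
\begin{proof}
Given a cover by at most $t$ sets, open the gadget to $o$ in each of these sets. For each element, open its gadget in one chosen set that contains it. Close all other gadgets. This is a solution with at most $n+t$ open gadgets.

Conversely, a solution within the budget uses every gadget in one of its two modes and opens at most $n+t$ of them. Suppose that it visits $j$ hubs. The open gadgets form the edges of a connected bipartite graph on these $j$ hubs and the $n+1$ ports. So there are at least $n+j$ of them, and $j\le t$. Each element is adjacent to a visited hub in this graph, so the corresponding $j$ sets cover $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
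Apply Lemma~\ref{lem:hubs} with the hexagon gadget, and use Proposition~\ref{prop:sc}.
\end{proof}

\subsection{Arbitrary Hereditary Classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Each of the sequences $(\mathsf{P}_r)$, $(\mathsf{F}_r)$, $(\mathsf{T}_r)$ increases in the minor order. Since $\GG$ is not tame, all graphs $H_r$ of one of these sequences occur as minors of members of $\GG$. If $\GG$ is minor-closed, then it contains all of them, and Lemmas~\ref{lem:paths} and~\ref{lem:hubs} give \WK-hardness.

Now let $\GG$ be only hereditary. We claim that the sequence can be chosen so that each $H_r$ is a minor of a connected graph $\widehat H_r\in\GG$ on $\OO(r)$ vertices. If members of $\GG$ contain arbitrarily long paths, take $H_r=\mathsf{P}_r$ and the subgraph induced by a path on $r$ vertices. Otherwise all paths in members of $\GG$ have bounded length. In a minimal minor model of $H_r$, the branch set of a vertex $v$ is a union of at most $\deg(v)$ paths. So the model induces a graph on $\OO(r)$ vertices.

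In the reduction for this sequence, replace each component $H_r$ by $\widehat H_r$ as follows.
\begin{itemize}
\item A spanning tree of each branch set gets weight zero and capacity two.
\item Each edge of $H_r$ passes its weight and capacity to one edge between the corresponding branch sets. All remaining edges of $\widehat H_r$ get weight $b+1$.
\item One vertex of each branch set inherits the legs and the waypoint status of the original vertex. The others are non-waypoints.
\end{itemize}
Contracting the branch sets turns a solution within the budget into one for the original instance. Conversely, a solution of the original instance extends at no cost. In every visited branch set, use each tree edge once or twice so that all degrees become even. This is possible because an even number of traversals leave the branch set.

The graphs $\widehat H_r$ with $r\le2n+2$, together with their models, form advice of polynomial length. A polynomial kernel for \WRP{} would thus give a polynomial compression with advice for \SC. By Proposition~\ref{prop:sc} and the remark after it, this implies \collapse.
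\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined all hereditary classes whose modulators give a polynomial kernel for \WRP. Our kernels end with a Karp reduction, and we made no attempt to optimize their degree. It would be useful to have rules that output a subgraph of the input, and to know the best degree for components of a given size.

For \sTSP{} we have settled the parameters considered in the overview of~\cite{BCKSSV}, but we have not obtained a full classification. The smallest open cases are $q$-path vertex covers for $q\in\{6,7\}$. The cherry and triangle gadgets both fail without capacities, so we expect polynomial kernels there. Finally, each of our lower bounds relies on capacities or on non-waypoint hubs, and so they do not apply to \TSP{} itself.

\end{document}
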